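\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Occurrences in the absence of a monotone pattern]
{Counting occurrences of a pattern in the absence of a monotone pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cooper asked for the expected number of occurrences of a pattern $q$ in a
random permutation that avoids a pattern $r$. We treat all monotone $r$ and
all $q$. The total number of occurrences is always P-recursive. If $q$ avoids
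$r$, then the expectation is asymptotic to $Cn^{\lambda}(\log n)^m$, where
$\lambda$ is a dyadic rational given by an explicit finite maximum.
Conversely, once $r$ has length at least four, every dyadic rational
$\lambda\geq 0$ occurs together with every integer $m\geq 0$.
\end{abstract}

\maketitle

\section{Introduction}

An {\em occurrence} of the pattern $q=q_1\cdots q_k$ in a permutation $p$ is
a subsequence of $p$ that is order isomorphic to $q$. If there is none, then
$p$ {\em avoids} $q$. For instance, 35142 avoids 4321 and has three
occurrences of 312, namely 312, 514 and 512.

Cooper asked how many occurrences of $q$ we should expect in a uniformly
random $r$-avoiding permutation of length $n$. B\'ona \cite{bona} took up the
case $r=132$, and identified the rarest and the most frequent 132-avoiding
pattern of each length. Further exact results are due to B\'ona \cite{bona2},
Homberger \cite{homberger} and Rudolph \cite{rudolph}. Janson
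\cite{janson132,janson321} then found the asymptotics for all $q$, together
with limit laws, whenever $r$ has length three. In those cases a nonzero
expectation is asymptotic to $Cn^{\lambda}$ with
$\lambda\in\{1,3/2,2,\ldots\}$. He left forbidden patterns of length four or
more as an open problem \cite{janson321}.

The classical family of such patterns consists of the monotone ones. The
permutations that avoid them were counted asymptotically by Regev
\cite{regev}, and Gessel \cite{gessel} proved that their numbers are
{\em P-recursive}, that is, satisfy a linear recurrence with polynomial
coefficients. Hoffman, Rizzolo and Slivken \cite{hrs} described their shape on
the scale $\sqrt n$. Numerical data on pattern counts for $r=1234$ appear in
\cite{jnz}.

We answer Cooper's question for this whole family. Let $r$ be monotone of
length at least three, and let $q$ avoid $r$. We show that the total number of
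occurrences of $q$ in the $r$-avoiding permutations of length $n$ is a
multiple binomial sum, and hence P-recursive (Theorem \ref{exact}). The case
$q=1$ is Gessel's theorem. We deduce that the expectation is asymptotic to
\[ Cn^{\lambda}(\log n)^m \]
for some $C>0$, $\lambda\geq 0$ and integer $m\geq 0$ (Theorem \ref{asym}). We
then give a finite formula for $\lambda$, which shows that $\lambda$ is
{\em dyadic}, that is, of the form $i/2^j$ (Theorem \ref{dyadic}). Finally, we
prove that there is no other restriction. For each monotone $r$ of length at
least four, every such pair $(\lambda,m)$ belongs to some pattern $q$ (Theorem
\ref{all}). So in a random 4321-avoiding permutation, there is a pattern whose
expected number of occurrences has order $n^{1/1024}$, another for which the
order is $(\log n)^7$, and another for which the expectation tends to a
positive constant.

\section{Preliminaries}

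By reversal, we may assume that $r=(d+1)d\cdots 1$, with $d\geq 2$ fixed. Let
$A_n$ be the number of $r$-avoiding permutations of length $n$, and let
$t_n(q)$ be the total number of occurrences of $q$ in them. We always assume
that $q$ avoids $r$ and has length $k\geq 1$. Regev \cite{regev} proved that
\begin{equation}\label{regev}
A_n\sim c_d\,d^{2n}n^{-(d^2-1)/2}\qquad\mbox{for some } c_d>0.
\end{equation}
We write $f\lesssim g$ for $f=O(g)$, and $f\asymp g$ for
$f\lesssim g\lesssim f$. Inequalities between vectors are meant in every
coordinate, $|\cdot|$ is the maximum norm, and $\one=(1,\ldots,1)$.

A {\em state} is a real vector $y$ with $y_1\geq\cdots\geq y_d$. A
{\em single move} goes from a state to a state by strictly raising one
coordinate. A {\em full move} does so by strictly raising all coordinates.

The {\em rank} of an entry in a sequence of positive numbers is the length of
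the longest weakly decreasing subsequence ending at that entry. Read the
sequence from left to right. Let $y_a$ be the largest entry so far that ends a
weakly decreasing subsequence of length $a$, or 0 if there is none, and set
$y_0=\infty$. The next entry $z$ has rank $a$ exactly when
$y_a<z\leq y_{a-1}$, and its only effect is to replace $y_a$ by $z$. This is
the familiar patience sorting procedure, and it yields the following.

\begin{fact}\label{moves}
Sequences of $n$ positive numbers with all ranks at most $d$ correspond
bijectively to sequences of $n$ single moves starting at the state $0$. An
entry $z$ of rank $a$ corresponds to raising the $a$th coordinate to $z$.
\end{fact}

\begin{example}
For $d=3$, the permutation $35142$ has ranks $1,1,2,2,3$. It visits the states
$(3,0,0)$, $(5,0,0)$, $(5,1,0)$, $(5,4,0)$, $(5,4,2)$.
\end{example}

We need two results on sequences. For all integers $i,j$, let $\binom ij$ be
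the coefficient of $v^j$ in the power series $(1+v)^i$. {\em Binomial sums}
form the smallest algebra of sequences with several integer indices that
contains $\binom ij$, the geometric sequences and the Kronecker delta, and is
closed under affine substitutions and under summation between affine bounds.
Multinomial coefficients and indicators of integral linear inequalities belong
to this algebra.

\begin{fact}[Bostan, Lairez and Salvy \cite{bls}]\label{bls}
A binomial sum with one index is P-recursive, and its generating function is
the diagonal of a rational power series.
\end{fact}

\begin{fact}[Andr\'e, Chudnovsky, Katz; see \cite{garoufalidis}]\label{gfun}
Let $F(z)$ be the generating function of an exponentially bounded P-recursive
sequence of integers. Then $F$ continues analytically along every path that
avoids a certain finite set. Near a singularity $z_0\neq 0$, it is a finite
sum of terms $(1-z/z_0)^{\alpha}\log^j(1-z/z_0)\,h(z)$, where $\alpha$ is
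rational, $j\geq 0$ is an integer, and $h$ is analytic at $z_0$.
\end{fact}

\section{Exact and Asymptotic Enumeration}

\subsection{A formula for the number of occurrences}

We will cut a permutation at the entries of an occurrence and count the pieces
separately. The count is a determinant of the kind that Sch\"utz
\cite{schutz} found for the exclusion process. Closely related formulae are
proved in \cite{dw} and \cite{df}.

For integers $c$ and $u$, let $\phi_c(u)$ be the coefficient of $v^u$ in the
Laurent series $(v/(1-v))^c$. Then
$\phi_c(u)=(-1)^{u-c}\binom{-c}{u-c}$. This vanishes for $u<c$, and if
$c\leq 0$, it also vanishes for $u>0$. Moreover,
\begin{equation}\label{phisum}
\sum_{z>y}\phi_c(u-z)=\phi_{c+1}(u-y).
\end{equation}

\begin{lemma}\label{det}
Let $\cN_{h,l}(y,y')$ be the number of ways to go from $y$ to $y'$ through
integer states by $h$ single moves followed by $l$ full moves. Then
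\[
\cN_{h,l}(y,y')=\sum_{h_1+\cdots+h_d=h}\binom{h}{h_1,\ldots,h_d}
\det\bigl[\phi_{h_a+l+b-a}(y'_b-y_a)\bigr]_{a,b=1}^d.
\]
\end{lemma}

\begin{proof}
First let $h=l=0$. The diagonal term of the determinant is the indicator of
$y=y'$. Consider the term of another permutation $\pi$, and let $a$ be the
least index that $\pi$ moves. Then $b=\pi(a)$ and $c=\pi^{-1}(a)$ both exceed
$a$. If the term were nonzero, we would have $y'_b>y_a$ and
$y'_a\leq y_c\leq y_a$, contradicting $y'_a\geq y'_b$.

Next let $h=0$, and pass from $l$ to $l+1$. We must sum $\cN_{0,l}(z,y')$ over
$y_a<z_a\leq z_{a-1}$, where $z_0=\infty$. Sum over $z_d,z_{d-1},\ldots,z_1$
in this order. By (\ref{phisum}), the sum over $z_a$ turns row $a$ into
\[ \phi_{l+1+b-a}(y'_b-y_a)-\phi_{l+b-(a-1)}(y'_b-z_{a-1}). \]
The second term is absent for $a=1$. Otherwise it equals row $a-1$, so it can
be dropped. This gives the formula for $l+1$.

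Finally, let $\cN^*_h(y)$ denote the right-hand side, which makes sense for
all $y\in\mathbb{Z}^d$. Let $y^{a,z}$ be $y$ with its $a$th coordinate
replaced by $z$. By (\ref{phisum}) and Pascal's rule,
\[ \cN^*_{h+1}(y)=\sum_{a=1}^d\sum_{z>y_a}\cN^*_h(y^{a,z}). \]
For $a\geq 2$, the terms with $z>y_{a-1}$ add up to zero. Indeed, after
summing over these $z$, rows $a-1$ and $a$ of the determinant are
$\phi_{i+l+b-a+1}(y'_b-y_{a-1})$ with $i=h_{a-1}$ and $i=h_a$, so exchanging
$h_{a-1}$ and $h_a$ changes its sign. What remains is the recurrence for
$\cN_{h+1,l}$ obtained by choosing the first move.
\end{proof}

\begin{theorem}\label{exact}
The sequence $t_n(q)$ is a binomial sum. In particular, it is P-recursive, and
its generating function is the diagonal of a rational power series.
\end{theorem}

\begin{proof}
Let $W(n,N)$ be the total number of occurrences of $q$ in the words of length
$n$ over $\{1,\ldots,N\}$ whose ranks are at most $d$. A word of length $n$
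over $\{1,\ldots,n\}$ is a permutation exactly when it uses every letter. By
inclusion and exclusion,
\[ t_n(q)=\sum_{N=0}^n(-1)^{n-N}\binom nN W(n,N). \]
Record the state $u^j$ just before, and the state $y^j$ just after, the $j$th
entry of an occurrence. Let $y^0=0$, and let $u^{k+1}$ be the final state. By
Fact \ref{moves},
\[ W(n,N)=\sum_{a_1,\ldots,a_k=1}^d\ \sum_{h_0+\cdots+h_k=n-k}\ \sum_{u,y}\
\prod_{j=0}^k\cN_{h_j,0}(y^j,u^{j+1}). \]
The inner sum is over states in $\{0,\ldots,N\}^d$ such that $y^j$ arises from
$u^j$ by raising coordinate $a_j$, and $y^1_{a_1},\ldots,y^k_{a_k}$ is order
isomorphic to $q$. These conditions are linear equations and inequalities in a
fixed number of variables. Now apply Lemma \ref{det} and Fact \ref{bls}.
\end{proof}

\subsection{The form of the asymptotics}

\begin{theorem}\label{asym}
There are a real $C>0$, a rational $\lambda=\lambda(q)\geq 0$ and an integer
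$m=m(q)\geq 0$ such that $t_n(q)/A_n\sim Cn^{\lambda}(\log n)^m$.
\end{theorem}

\begin{proof}
Placing $q$ before and below an $r$-avoiding permutation shows that
$A_{n-k}\leq t_n(q)$, and clearly $t_n(q)\leq\binom nkA_n$. So
$F(z)=\sum_n t_n(q)z^n$ has radius of convergence $z_0=d^{-2}$. We must rule
out other singularities of modulus $z_0$.

Call a permutation reduced if no entry $i$ is immediately followed by $i+1$.
Every permutation arises in exactly one way from a reduced one by replacing
each entry with an increasing run of consecutive values. This does not affect
whether $r$ is avoided. Whether $k$ selected entries form $q$ depends only on
the reduced permutation and on how many entries are selected in each run. A
run with $c\geq 1$ selected entries has generating function
$z^c/(1-z)^{c+1}$, and a run with none has generating function $z/(1-z)$.
Therefore
\[ F(z)=\sum_{j=1}^k\frac{z^k}{(1-z)^{k+j}}\,F_j\Bigl(\frac z{1-z}\Bigr), \]
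where the power series $F_j$ have non-negative coefficients. Their radii of
convergence must then be at least $z_0/(1-z_0)$. If $|z|=z_0$ and $z\neq z_0$,
then $|z/(1-z)|<z_0/(1-z_0)$, so $F$ is analytic at $z$.

Expand $F$ at $z_0$ by Fact \ref{gfun}. Among the terms
$(1-z/z_0)^{\alpha}\log^j(1-z/z_0)$ that occur and are not polynomials, take
the least $\alpha$, and for that $\alpha$ the largest $j$. Singularity
analysis \cite[Chapter VI]{fs} gives
$t_n(q)\sim C'd^{2n}n^{-\alpha-1}(\log n)^m$ with $C'\neq 0$. Here $m=j-1$ if
$\alpha$ is a non-negative integer, and $m=j$ otherwise. Divide by
(\ref{regev}). The bound $t_n(q)\geq A_{n-k}$ gives $C>0$ and $\lambda\geq 0$.
\end{proof}

A product of pattern counts is a finite sum of pattern counts, as we see by
considering the union of the occurrences. So both theorems extend to all mixed
moments of pattern counts.

\section{Estimates Without Cancellation}

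The formula above has alternating signs, so it does not reveal $\lambda$. In
this section we replace it, at the cost of constant factors, by the integral
of an explicit positive function.

\subsection{Continuous time}

Let $Y_1,\ldots,Y_d$ be independent particles. Each jumps upwards at rate 1,
by exponential amounts of mean 1. Kill the process as soon as $Y$ fails to be
a state, and let $P_s(y,dy')$ be its transition kernel over time $s$. This is
a weighted form of Hammersley's process \cite{ad}.

Start from $0$, and let $f_T(y)=\prod_ae^{-(T-y_a)}$ if $y_1\leq T$, and
$f_T(y)=0$ otherwise. A surviving trajectory on $[0,T]$ is described by its
jump times and landing points, and has density $e^{-dT-\sum_aY_a(T)}$. If all
landing points are at most $T$, then multiplying by $f_T(Y(T))$ turns this
density into the constant $e^{-2dT}$. By Fact \ref{moves},
\begin{equation}\label{poisson}
Z_q(T):=e^{-2dT}\sum_nt_n(q)\frac{T^{2n}}{n!^2}
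=\E\bigl[\mathrm{occ}_q\cdot f_T(Y(T))\,;\ \mbox{survival}\bigr],
\end{equation}
where $\mathrm{occ}_q$ counts the occurrences of $q$ among the landing points.

The squares of the Poisson probabilities with mean $dT$ have a sum of order
$T^{-1/2}$, and those with $n\notin[dT/2,2dT]$ contribute exponentially
little. So Theorem \ref{asym} and (\ref{regev}) give
$Z_q(T)\asymp T^{\lambda-d^2/2}(\log T)^m$. It follows that
\begin{equation}\label{zbar}
\bar Z_q(R):=\int_0^R(1+T)^{d^2/2}Z_q(T)\,dT\asymp R^{\lambda+1}(\log R)^m
\qquad(R\to\infty).
\end{equation}

\subsection{Bounds for the transition kernel}

For $s\geq 0$ and states $y,y'$, write $\sigma=\sqrt{1+s}$ and
\begin{gather*}
\rho_s(y)=\prod_{a<b}\min\Bigl(1,\frac{1+y_a-y_b}{\sigma}\Bigr),\\
w_s(y,y')=\sigma^{-d}\rho_s(y)\rho_s(y'),\qquad
\kappa_s(y,y')=1+\frac{|y'-y-s\one|}{\sigma}.
\end{gather*}
If $(s,y,y')$ moves by a distance $u$, then $w$ and $\kappa$ change by factors
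at most polynomial in $1+u$. We use this repeatedly.

\begin{proposition}\label{kernel}
Fix $N$ and $K$. The following hold uniformly in $s$, $y$, $y'$.
\begin{enumerate}
\item[(a)] We have
$P_s(y,\{z:|z-y'|\leq 1\})\lesssim w_s(y,y')\kappa_s(y,y')^{-N}$.
\item[(b)] If $s\geq 1$, then $P_s(y,dy')\gtrsim w_s(y,y')\,dy'$ on the set of
states $y'>y$ with $\kappa_s(y,y')\leq K$.
\end{enumerate}
\end{proposition}

Sharp bounds of this kind for Brownian particles are due to Graczyk and Sawyer
\cite{gs}. We need two lemmas. Write $\Delta(y)=\prod_{a<b}(y_a-y_b)$, and let
$\Gamma(c)$ denote the law of a sum of $c$ independent exponentials of mean 1.
The function in the first lemma is the harmonic function of Denisov and
FitzGerald \cite{df}.

\begin{lemma}\label{harmonic}
Let $c\geq n$, and let $\Gamma_1,\ldots,\Gamma_n$ be independent, with
$\Gamma_a$ of law $\Gamma(c-a)$. Then
$\E\,\Delta(y+\Gamma)\gtrsim\prod_{a<b}(1+y_a-y_b)$ for
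$y_1\geq\cdots\geq y_n$.
\end{lemma}

\begin{proof}
Let $\Theta f(x)=\int_x^\infty e^{-(z-x)}f(z)\,dz$, and let
$v(x)=(x^{n-1},\ldots,x,1)$. Since $\Theta$ is unitriangular on polynomials,
the expectation is the determinant with rows $\Theta^{n-a}v(y_a)$.

For $j=n-1,\ldots,1$ in turn, write out one factor $\Theta$ in each of the
first $j$ rows. This replaces the current $y_1,\ldots,y_j$ by integration
variables $z_a>y_a$. The integral does not change if we restrict it to
$z_1\geq\cdots\geq z_j$. Indeed, if we integrate over $z_j,\ldots,z_2$ in this
order, then the omitted range $z_a>z_{a-1}$ contributes to row $a$ a multiple
of row $a-1$.

At the end we have an integral of $\Delta$ over weakly decreasing vectors, so
the integrand is non-negative. Keep only the part where all increments of
coordinate $a$ lie in $(n-a,n-a+1)$. There the order is preserved, and every
gap grows by at least 1.
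\end{proof}

\begin{lemma}\label{local}
Let $X$ have law $\Gamma(3d+1+h)$, where $h$ is Poisson with mean $s$. Let
$H_s$ be the density of $(X-s)/\sigma$. For $j\leq 2d$ and every $N$, we have
$|H_s^{(j)}(u)|\lesssim(1+|u|)^{-N}$ uniformly in $s\geq 0$. As $s\to\infty$,
these derivatives converge uniformly to those of
$H(u)=e^{-u^2/4}/\sqrt{4\pi}$.
\end{lemma}

\begin{proof}
The characteristic function is
\[ \chi(\theta)=(1-i\theta/\sigma)^{-3d-1}
\exp\Bigl(-\frac{s\theta^2}{\sigma^2(1-i\theta/\sigma)}\Bigr). \]
It is $O(e^{-\theta^2/2})$ for $|\theta|\leq\sigma$, and its modulus is at
most $e^{-s/2}(\sigma/|\theta|)^{3d+1}$ for $|\theta|>\sigma$. The first
derivative of $\log\chi$ is $O(1+\min(|\theta|,\sigma))$, and each higher
derivative is bounded. So $\int|\theta|^j|\chi^{(N)}(\theta)|\,d\theta$ is
bounded uniformly in $s$, for $j\leq 2d$ and each $N$. Also
$\theta^j\chi(\theta)\to\theta^je^{-\theta^2}$ in $L^1$. Both claims follow by
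Fourier inversion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kernel}]
The kernel $P_s$ has singular parts, so we first smooth it by full moves. Let
$Q$ be the kernel with density $\prod_ae^{-(y'_a-y_a)}$ on states $y'>y$. Let
$G_s(y,y')$ be the density of $P_sQ^{4d}$.

Apply Lemma \ref{det} with $l=4d$ on a lattice whose mesh tends to zero. The
counts become volumes, and $\phi_c(u)$ becomes $\max(u,0)^{c-1}/(c-1)!$.
Multiply by $e^{-ds}(s^h/h!)\prod_ae^{-(y'_a-y_a)}$ and sum over $h$. We find
that $G_s$ is the determinant whose $(a,b)$ entry is the density of
$\Gamma(4d+b-a+\mathrm{Poisson}(s))$ at $y'_b-y_a$. As
$4d+b-a=(3d+1)+(d-a)+(b-1)$, this says that
\begin{equation}\label{smooth}
G_s(y,y')=\sigma^{-d}\,\E\det\bigl[H_s(\eta_b-\xi_a)\bigr],
\end{equation}
where $\xi_a=(y_a+\Gamma_a)/\sigma$ and $\eta_b=(y'_b-s-\Gamma'_b)/\sigma$.
The variables $\Gamma_a$ and $\Gamma'_b$ are independent, of laws
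$\Gamma(d-a)$ and $\Gamma(b-1)$. Let $\xi^0,\eta^0$ be the values of
$\xi,\eta$ at $\Gamma=\Gamma'=0$, and put $\gamma=1+|\Gamma|+|\Gamma'|$.

For a partition $\cP$ of $\{1,\ldots,d\}$ into intervals, let $\Delta_{\cP}$
be the product of $\Delta$ over its blocks. Take divided differences of rows
within the blocks of $\cP$, and of columns within the blocks of another such
partition $\cP'$. This gives
\[ \det\bigl[H_s(\eta_b-\xi_a)\bigr]
=\pm\Delta_{\cP}(\xi)\Delta_{\cP'}(\eta)\,\Omega(\xi,\eta), \]
with the plus sign if $\cP=\cP'$. Here $\Omega$ is a determinant. Up to a
constant, its $(a,b)$ entry is an average of $H_s^{(j)}(v-u)$ for some
$j\leq 2d-2$. The average is over convex combinations $u$ of the $\xi$'s in
the block of $a$, and $v$ of the $\eta$'s in the block of $b$. By Lemma
\ref{local}, $\Omega$ is bounded and Lipschitz, uniformly in $s$.

\smallskip
(a) Let $\cP$ be obtained by cutting wherever $y_a-y_{a+1}>\sigma$, and define
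$\cP'$ from $y'$ in the same way. Then
$|\Delta_{\cP}(\xi)|\lesssim\gamma^{d^2}\rho_s(y)$ and
$|\Delta_{\cP'}(\eta)|\lesssim\gamma^{d^2}\rho_s(y')$. The $(a,b)$ entry of
$\Omega$ is $O(\gamma^N(1+|\eta^0_b-\xi^0_a|)^{-N})$. Since $\xi^0$ and
$\eta^0$ are both sorted, every term of the determinant has a factor with
$|\eta^0_b-\xi^0_a|\geq|\eta^0-\xi^0|=\kappa_s-1$. All moments of $\gamma$ are
finite, so $G_s\lesssim w_s\kappa_s^{-N}$.

Let $y''=y'+(4d+1)\one$. From any state $z$ with $|z-y'|\leq 1$, the density
of $Q^{4d}$ at $y''$ is bounded below. To see this, let the $i$th intermediate
state be $y'+(i+1)\one$ plus any decreasing vector in $(0,1)^d$. So the
probability in (a) is $O(G_s(y,y''))$, which proves (a).

\smallskip
(b) We claim that $G_s\gtrsim w_s$ if $\kappa_s$ is bounded and $s$ is large.
Otherwise $G_s/w_s\to 0$ along a sequence with $s\to\infty$ and $\kappa_s$
bounded. We may assume that $\eta^0-\xi^0$ converges, and that each
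$\xi^0_a-\xi^0_{a+1}$ converges in $[0,\infty]$. Let $\cP=\cP'$ be obtained by
cutting where that limit is infinite.

Then $\Omega(\xi^0,\eta^0)$ tends to a product over the blocks. Each factor is
a value of the continuous extension of
$\det[H(\eta_b-\xi_a)]/(\Delta(\xi)\Delta(\eta))$. These values are positive.
Indeed, by the Harish-Chandra--Itzykson--Zuber formula \cite{iz},
$\det[e^{\xi_a\eta_b/2}]/(\Delta(\xi)\Delta(\eta))$ is a positive constant
times the average of
$\exp(\frac12\mathrm{tr}(\mathrm{diag}(\xi)U\mathrm{diag}(\eta)U^*))$ over
unitary matrices $U$. As
$\Omega(\xi,\eta)=\Omega(\xi^0,\eta^0)+O(\gamma/\sigma)$, formula
(\ref{smooth}) yields
\[ G_s=\sigma^{-d}\,\Omega(\xi^0,\eta^0)\,\E\Delta_{\cP}(\xi)\,
\E\Delta_{\cP}(\eta)+O(w_s/\sigma). \]
Lemma \ref{harmonic}, applied to each block, gives
$\E\Delta_{\cP}(\xi)\gtrsim\rho_s(y)$. After negating and reversing the
coordinates, it also gives $\E\Delta_{\cP}(\eta)\gtrsim\rho_s(y')$. This
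contradicts $G_s/w_s\to 0$, and proves the claim.

Letting the particles jump once each, in the order $1,\ldots,d$, shows that
$P_s\geq e^{-ds}(s^d/d!)\,Q$. This proves (b) for bounded $s\geq 1$. It also
gives $P_s=P_{s-1}(P_{1/(4d)})^{4d}\gtrsim P_{s-1}Q^{4d}$, so for large $s$,
part (b) follows from the claim.
\end{proof}

\subsection{An integral over a cone}

\begin{definition}
A {\em diagram} $\cD$ consists of a word $a_1\cdots a_k$ over
$\{1,\ldots,d\}$ and a set of inequalities of the form $z_i<z_j$. An
{\em occurrence} of $\cD$ in a permutation $p$ is a subsequence
$z_1\cdots z_k$ that satisfies these inequalities, and in which $z_j$ has rank
$a_j$ in $p$.
\end{definition}

Define $t_n(\cD)$, $Z_{\cD}$ and $\bar Z_{\cD}$ as for patterns. Splitting the
occurrences of $q$ according to their ranks writes $t_n(q)$ as a sum over
$d^k$ diagrams, which we call the diagrams of $q$.

Let $\cC$ be the open polyhedral cone of all
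$\omega=(T,x_1,\ldots,x_k,y^1,\ldots,y^k)$ such that
\[ 0=x_0<x_1<\cdots<x_{k+1}=T,\qquad 0=y^0<y^1<\cdots<y^{k+1}=T\one, \]
each of $y^1,\ldots,y^k$ has strictly decreasing coordinates, and the
{\em heights} $z_j=y^j_{a_j}$ satisfy the inequalities of $\cD$. We think of
$x_j$ as the time of the $j$th entry, and of $y^j$ as the state just after it.
For $0\leq j\leq k$, the $j$th {\em step} has {\em length} $s_j=x_{j+1}-x_j$
and {\em deviation} $\delta^j=y^{j+1}-y^j-s_j\one$. Set
\[ w(\omega)=(1+T)^{d^2/2}\prod_{j=0}^kw_{s_j}(y^j,y^{j+1}),\qquad
\kappa(\omega)=\max_j\kappa_{s_j}(y^j,y^{j+1}). \]

\begin{proposition}\label{cone}
For fixed $\cD$, $K$, $N$ and all large $R$, we have
\[ \int_{\cC\cap\{T\leq R/2,\ \kappa\leq K\}}w\,d\omega\ \lesssim\
\bar Z_{\cD}(R)\ \lesssim\ \int_{\cC\cap\{T\leq 2R\}}w\,\kappa^{-N}d\omega. \]
\end{proposition}

\begin{proof}
Apply the Markov property in (\ref{poisson}) at the $k$ chosen jumps. Then
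$\bar Z_{\cD}(R)=\mu(T\leq R)$, where $\mu$ is the following measure. The
times carry the measure $(1+T)^{d^2/2}dT\,dx$. The state $y^j$ is obtained
from $y^{j-1}$ by $P_{s_{j-1}}$, followed by a surviving jump of particle
$a_j$. There is a final factor $(P_{s_k}f_T)(y^k)$, and the inequalities of
$\cD$ are imposed.

Almost every point for $\mu$ satisfies the inequalities of $\cD$ strictly, and
the other inequalities of $\cC$ weakly. Adding a small vector that satisfies
the latter strictly moves it into $\cC$. So $\mu$ lives on the closure of
$\cC$, and we may assume that $\cC$ is not empty. Fix $\omega_0\in\cC$ that
satisfies all inequalities with a margin of at least 3.

The jump densities and $f_T$ decay exponentially. Hence Proposition
\ref{kernel}(a) shows that the ball of radius $|\omega_0|+1$ around any
$\omega\in\cC$ has measure $O(w(\omega)\kappa(\omega)^{-N})$. Every point
$\omega'$ of the closure lies in this ball for all $\omega$ within distance 1
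of $\omega'+\omega_0$, and all such $\omega$ are in $\cC$. Integrating over
$\omega$ gives the upper bound.

At a point of $\omega_0+\cC$ with bounded $\kappa$, Proposition
\ref{kernel}(b) applies to all states within distance 1 of $y^j$, for
$1\leq j\leq k$. It also applies to all states within distance 1 below
$T\one$. So $\mu\gtrsim w\,d\omega$ there, and translating by $\omega_0$ gives
the lower bound.
\end{proof}

\section{Why the Exponent is Dyadic}

The reason is that a step of length $s$ permits deviations of size $\sqrt s$,
so the only scales that matter are $R,R^{1/2},R^{1/4},\ldots$ and 1.

Let $k'=1+k(d+1)$. For each diagram of $q$ whose cone is not empty, subdivide
that cone into finitely many rational simplicial cones, on each of which no
$\delta^j_a$ changes sign. This is possible because all coordinates lie
between 0 and $T$. Use coordinates $\zeta_1,\ldots,\zeta_{k'}\geq 0$ along the
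generators of one simplicial cone. Each of the functions $T$, $s_j$,
$|\delta^j_a|$ and $y^j_a-y^j_b$ (for $a<b$) is a linear form in the $\zeta_i$
with non-negative coefficients. For such a form $\ell$ and $u\in[0,1]^{k'}$,
let
\[ \langle\ell\rangle=\max\{u_i:\zeta_i\mbox{ appears in }\ell\}, \]
where the maximum of the empty set is 0. Call $u$ {\em admissible} if
$2\langle|\delta^j_a|\rangle\leq\langle s_j\rangle$ for all $j$ and $a$. Put
\begin{align*}
\Phi(u)={}&\sum_iu_i+\frac{d^2}2\langle T\rangle
-\frac d2\sum_{j=0}^k\langle s_j\rangle\\
&+\sum_{j=0}^k\ \sum_{h\in\{j,j+1\}}\ \sum_{a<b}
\min\Bigl(0,\langle y^h_a-y^h_b\rangle-\frac12\langle s_j\rangle\Bigr).
\end{align*}

\begin{theorem}\label{dyadic}
The number $\lambda(q)+1$ is the maximum of $\Phi(u)$ over all these
simplicial cones and all admissible
$u\in\{0,1,\frac12,\ldots,2^{1-k'}\}^{k'}$. In particular, $\lambda(q)$ is a
dyadic rational that can be computed from $d$ and $q$.
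\end{theorem}

\begin{proof}
If $1+\zeta_i\asymp R^{u_i}$ for all $i$, then
$1+\ell\asymp R^{\langle\ell\rangle}$ for each of our forms. On a box of this
kind with sides of order $R^{u_i}$, the integral of $w$ has order
$R^{\Phi(u)}$, and $\kappa\asymp R^{V(u)}$, where
\[ V(u)=\max_{j,a}\max\bigl(0,\langle|\delta^j_a|\rangle
-\langle s_j\rangle/2\bigr). \]
Note that $u$ is admissible exactly when $V(u)=0$.

For admissible $u$, the lower bound of Proposition \ref{cone} and (\ref{zbar})
give $\Phi(u)\leq\lambda+1$. The region $T\leq 2R$ is covered by
$O((\log R)^{k'})$ boxes, so the upper bound gives
$\lambda+1\leq\max(\Phi-NV)$ for every $N$. Let $N\to\infty$. By compactness,
$\lambda+1$ is the maximum of $\Phi$ over all admissible points.

The hyperplanes $u_i=u_j$ and $u_i=2u_j$ cut the cube into polytopes. On each
of them $\Phi$ is linear, and the admissible points form a face, if there are
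any. So the maximum is attained at a vertex $u$. Join two indices of nonzero
coordinates of $u$ when these coordinates are equal or have ratio 2. Each
connected component contains a coordinate equal to 1, since otherwise it could
be rescaled, and $u$ would not be a vertex. Hence all nonzero coordinates are
among $1,\frac12,\ldots,2^{1-k'}$.
\end{proof}

\section{Why Every Order of Growth Occurs}

\begin{theorem}\label{all}
Let $d\geq 3$. For every dyadic rational $\lambda\geq 0$ and every integer
$m\geq 0$, there is a pattern $q$ with $\lambda(q)=\lambda$ and $m(q)=m$.
\end{theorem}

Here is the idea. The entries of each rank lie along an increasing curve, and
these curves are nearly parallel, at distances of some order $g$. From a time
$X$, we can go to the time $X'$ when the third curve reaches the present
height of the second. We can also go to the time $X''$ when it reaches the
present height of the first. These two operations commute up to an error of
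order $\sqrt g$. A pattern can demand that this error be bounded, which costs
a factor $g^{-1/2}$. If the error is bounded at one time, then at distance
$\ell$ from that time it has order $\sqrt\ell$. Repeating this $J$ times
produces an interval of length $g^{1/2^J}$, and each entry placed freely in
that interval multiplies the count by its length.

\subsection{The construction}

Fix an integer $M\geq 0$, and a multiple $J$ of 3 that is large in terms of
$d$. We define a diagram called a {\em window}.

Most of its entries come in groups of consecutive entries, called
{\em columns}. If a column $X$ has two entries of rank $a$, they form the
{\em pair} $X[a]$. We write $P\prec P'$ for the requirement that all heights
in $P$ lie between the two heights of the pair $P'$. A {\em standard} column
has the word of ranks 311223.

The window starts with the six columns
\begin{gather*}
S_1=12231,\quad S_*=2,\quad S_2=311223,\\
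S_3=211332,\quad S_4=122331,\quad S_5=311223,
\end{gather*}
in this order. We require $S_*\prec S_1[1]$ and
\begin{align}
S_1[1]&\prec S_3[3],& S_2[3]&\prec S_1[2],& S_3[2]&\prec S_2[1],
\label{loop1}\\
S_5[3]&\prec S_3[1],& S_4[1]&\prec S_5[2],& S_3[2]&\prec S_4[3].
\label{loop2}
\end{align}

Then come $J$ {\em stages}. Let $V_0=S_5$. In stage $j$, abbreviate
$U=U_{j-1}$ and $V=V_{j-1}$. Append six new standard columns
$U',V',U'',V'',U_j,V_j$, in this order, and require
\begin{gather*}
X'[3]\prec X[2],\qquad X''[3]\prec X[1]\qquad(X=U,V),\\
U''[2]\prec U'[1],\qquad U_j[3]\prec V'[1],\qquad V_j[3]\prec V''[2].
\end{gather*}
In stage 1 there is no $U$, so we omit $U'$, $U''$ and their requirements.

The remaining entries are called {\em free}. We put $M$ free entries of rank 3
between $U_J$ and $V_J$. If $d\geq 4$, we also put a {\em tail} of free
entries of ranks $4,5,\ldots,d$ right after each of $V_{J/3}$, $V_{2J/3}$ and
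$V_J$. Finally, we require the following.
\begin{enumerate}
\item[(i)] Entries of the same rank increase.
\item[(ii)] Within a column, entries of smaller rank are above entries of
larger rank.
\item[(iii)] An entry of rank 3 that is free or starts a column is below the
last entry of rank 2 before it.
\item[(iv)] If $d\geq 4$, each tail decreases, each entry of rank 3 is above
the first entry of the next tail, and the last entry of the second tail is
above the first entry of the window.
\end{enumerate}

\begin{lemma}\label{forced}
If a subsequence of an $r$-avoiding permutation satisfies the inequalities of
a window, then its entries automatically have the prescribed ranks.
\end{lemma}

\begin{proof}
We check that every entry of prescribed rank $a>1$ has an earlier, higher
entry of prescribed rank $a-1$, and that every entry of prescribed rank $a<d$
has a later, lower entry of prescribed rank $a+1$. This follows from
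(ii)--(iv) for all but four entries. The last entry of $S_1$ is above $S_*$,
and $S_*$ is above the first entry of $S_3[3]$. The last entry of $S_3$ is
above the first entry of $S_4[3]$. The last entry of $S_4$ is above the first
entry of $S_5[2]$. This settles those four as well.

So an entry of prescribed rank $a$ is the $a$th term of a decreasing
subsequence of length $d$. Its rank is therefore at least $a$, and a larger
rank would create an occurrence of $r$.
\end{proof}

\subsection{The weight of a window}

For a state $y$, let $g(y)=1+y_1-y_d$ and $g_a=y_a-y_{a+1}$. Fix the time and
the state $y$ of the first entry of a window. Let $B_K(y)$ be the integral,
over the times and states of its other entries, of the product of the weights
$w_s$ of the steps inside the window. The integral is subject to the
inequalities of the cone among these entries, and to $\kappa_s\leq K$ at each
step. Put
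\begin{equation}\label{beta}
\beta=\frac M{2^J}-\frac{J+1}2+3(d-3).
\end{equation}

\begin{lemma}\label{upper}
Let $K\geq 2$ and $g=g(y)$, and allow implied constants to be fixed powers of
$K$. Then $B_K(y)\lesssim g^{\beta}$. Throughout the domain of integration,
the window lasts for a time $O(g)$, and $g(z)\asymp g$ for each of its states
$z$.
\end{lemma}

\begin{proof}
Between two entries at time distance $s$, each coordinate of the state grows
by $s+O(\sqrt{1+s})$. Conversely, if a coordinate grows by $v$, then
$s=v+O(\sqrt{1+v})$.

\smallskip
{\em Step 1: all columns are narrow.} The {\em width} of a pair or a column is
the time between its first and last entries. Let $c_a$ be the width of
$S_3[a]$. The word of $S_3$ shows that $c_1+c_3\leq c_2$. Consider the list
\[ S_3[3],\ S_1[1],\ S_1[2],\ S_2[3],\ S_2[1],\ S_3[2]. \]
By (\ref{loop1}) and the words of $S_1$ and $S_2$, each pair in it lies inside
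the previous one, alternately in height and in time. Hence
$c_2\leq c_3+O(\sqrt{1+c_2})$. In the same way, (\ref{loop2}) and the list
\[ S_3[1],\ S_5[3],\ S_5[2],\ S_4[1],\ S_4[3],\ S_3[2] \]
give $c_2\leq c_1+O(\sqrt{1+c_2})$. Adding these, we get
$c_2=O(\sqrt{1+c_2})$, so $c_2=O(1)$.

Thus all listed pairs have width $O(1)$, and so do $S_1,\ldots,S_5$. Every
later column begins and ends with its pair of rank 3, and that pair lies
inside an earlier pair in height. By induction, all columns have width $O(1)$.

\smallskip
{\em Step 2: the equations.} Let $x(X)$ and $y(X)$ be the time and state of
the first entry of the column $X$. Write $S_1'=S_2$, $S_1''=S_3$, $S_3'=S_4$
and $S_3''=S_5$. By Step 1, the following hold with errors $O(1)$:
\begin{equation}\label{locate}
\begin{gathered}
y_3(X')=y_2(X),\quad y_3(X'')=y_1(X)\qquad(X=S_1,S_3,U,V),\\
y_2(S_*)=y_1(S_1),\quad y_3(U_j)=y_1(V'),\quad y_3(V_j)=y_2(V'').
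\end{gathered}
\end{equation}
Each column but the first is on the left-hand side of exactly one of these,
which we call its {\em locating equation}. Let
$\varepsilon(X)=y_2(X'')-y_1(X')$. We also have the $J+1$ {\em closing
equations}
\[ \varepsilon(X)=O(1)\qquad(X=S_1,S_3,U_1,\ldots,U_{J-1}). \]

Let $\tilde g=1+y_1-y_3$ at the start. Going through the locating equations
from left to right shows that the time up to $V_J$ is $O(\tilde g)$. If
$d=3$, then $\tilde g=g$. If $d\geq 4$, the last part of (iv) gives
$g\lesssim\tilde g$, and the last tail takes time $O(g)$ since it lies below
$V_J$. So the window lasts $O(g)$, and all gaps change by $O(\sqrt g)$ during
it. Therefore both $1+z_1-z_3$ and $g(z)$ have order $g$ for all its states
$z$. (Here and below, such a conclusion is trivial unless $g$ exceeds a large
power of $K$.)

Put $D_a(X)=y_a(X)-x(X)$. Eliminating the times by (\ref{locate}) gives
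\begin{equation}\label{eps}
\begin{split}
\varepsilon(X)={}&D_1(X)-D_1(X')+D_2(X'')-D_2(X)\\
&+D_3(X')-D_3(X'')+O(1).
\end{split}
\end{equation}
Let $\ell_j=x(V_j)-x(U_j)$. By (\ref{locate}),
$\ell_j\lesssim 1+|\varepsilon(V_{j-1})|$. So (\ref{eps}) gives
$\ell_1\lesssim\sqrt g$. For $j\geq 2$, the time distances from $U$ to $V$,
from $U'$ to $V'$, and from $U''$ to $V''$ are all $O(1+\ell_{j-1})$.
Subtracting (\ref{eps}) for $U$ from (\ref{eps}) for $V$, we get
$\varepsilon(V)=O(\sqrt{1+\ell_{j-1}})$. Hence $\ell_j\lesssim g^{1/2^j}$.

To the closing equations we assign disjoint {\em blocks} of steps: from $S_*$
to $S_3$, from $S_3$ to $S_5$, and from $V$ to $U''$ in each stage $j\geq 2$.
Blocks begin and end at first entries of columns. Each block contains a step
with $1+s\gtrsim g$. Indeed, up to errors $O(\sqrt g)$, in the first block
$y_3$ grows by $g_2$, while $y_2$ grows by $g_1$ between $S_2$ and $S_3$. In
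every other block, $y_3$ grows by $g_1+g_2$.

\smallskip
{\em Step 3: integration.} Use the length $s$ and deviation $\delta$ of each
step as variables. Bound its weight by $(1+s)^{-d/2}$, on the range
$|\delta|\leq K\sqrt{1+s}$. We integrate from the last step to the first, with
bounds that are uniform in the earlier variables.

A step with $s\leq s_0$ contributes $O(s_0)$. So a step inside a column
contributes $O(1)$, a step to a free entry of rank 3 contributes
$O(g^{1/2^J})$, and a step to an entry of a tail contributes $O(g)$.

For a step into a column, the locating equation reads $s+\delta_b=v+O(1)$,
where $b\in\{2,3\}$ and $v$ depends only on earlier variables. The integral
over $\delta$ is then $O((1+s)^{-1/2})$. Also $|s-v|\lesssim\sqrt{1+s}$, which
confines $\sqrt{1+s}$ to an interval of length $O(1)$. So this step
contributes $O(1)$.

A block is integrated as a whole. The variables $\delta_2$ of its steps appear
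in none of its locating equations, and its closing equation determines their
sum up to $O(1)$. Integrate them first, beginning with a step for which
$1+s\gtrsim g$. This gains a factor $O(g^{-1/2})$, and the other variables of
the block are then integrated as above. The product of all contributions is
$O(g^{\beta})$.
\end{proof}

\begin{lemma}\label{lower}
There is a constant $K$ such that $B_K(y)\gtrsim G^{\beta}$ whenever $G$ is
large and the gaps of $y$ satisfy
\begin{equation}\label{gaps}
\begin{gathered}
g_2\in[3G,4G],\qquad g_3\in[4JG,(4J+1)G]\ \mbox{ if }d\geq 4,\\
g_a\in[G,2G]\ \mbox{ for all other }a.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
We first treat each column as a single point, with one time and one state. Let
$L_j=G^{1/2^j}$. Give each step a {\em scale} $L$. The steps from $U'$ to $V'$
and from $U''$ to $V''$ in stage $j$ have scale $L_{j-1}$. The steps between
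$U_j$ and $V_j$ have scale $L_j$. All others have scale $G$.

Choose the steps from left to right. In a step of scale $L$, choose each
$\delta_a$ freely in $[-\sqrt L,\sqrt L]$, except for $\delta_2$ in a step
that ends at a column $X''$. If the step ends at a free entry, choose
$s\in[cL,2cL]$, where $c=1/(4M+4d)$. If it ends at a column, choose $s$ so
that the locating equation holds with an error of at most $1/10$. Finally,
choose the exceptional $\delta_2$ so that
\[ |\varepsilon(X)|\leq 1/10\quad(X=S_1,S_3,U),\qquad
\varepsilon(V_{j-1})\in[L_j,2L_j]. \]

By induction, every step has $s\asymp L$ and $\delta=O(\sqrt L)$. For the
exceptional $\delta_2$, this follows from (\ref{eps}) if $L=G$, and otherwise
from the difference of (\ref{eps}) for $V$ and for $U$. As for the lengths,
the first six columns come at the relative times
\[ 0,\quad g_1,\quad g_2,\quad g_1+g_2,\quad g_1+2g_2,\quad 2g_1+2g_2, \]
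up to $O(\sqrt G)$. With the same accuracy, $U',V'$ come $g_2$ after $V$, then
$U'',V''$ come $g_1$ later, and $U_j,V_j$ come another $g_2$ later. The steps
from $U'$ to $V'$ and from $U''$ to $V''$ have length
$\ell_{j-1}+O(\sqrt{L_{j-1}})$, and
$\ell_j=\varepsilon(V_{j-1})+O(\sqrt{L_j})$. The free entries use up at most
about half of the time available to them.

All gaps remain of order $G$, so a step has weight of order $L^{-d/2}$.
Multiply this by the volume of the allowed choices. The result has order $L$
for a step to a free entry, order $G^{-1/2}$ for each of the $J+1$ steps at
which a closing equation is imposed, and order 1 for any other step. The
product has order $G^{\beta}$.

Now expand each column $X$. Put its entries at consecutive unit times, and
give them the states $y(X)$ plus fixed offsets that increase strictly in every
coordinate. Choose the offsets so that the pair $X[a]$ has heights
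$y_a(X)\pm 1$ if it appears on the left of a relation $\prec$, and
$y_a(X)\pm 2$ otherwise. The entry $S_*$ has offset 0. The entries after the
first in each column may vary in small boxes of fixed size, so the expansion
changes the integral by a bounded factor.

All relations $\prec$ now hold, and so do (i) and (ii). Condition (iii) holds
for $S_2$ since $g_1\geq G$. It holds for $S_5$, for $U''$, and for $V''$ in
stage 1, since $g_2-g_1\geq G$. It holds for $V'$ in stage 1 since
$V'[3]\prec V[2]$, for $U'$ since $y_2(V)-y_2(U)\asymp L_{j-1}$, and for $U_j$
since $\varepsilon(V)\geq L_j$. In the remaining cases the two entries are at
time distance $O(\sqrt G)$, which is much less than $g_2$.

It remains to check (iv). Each tail lasts at most $G/2$, so it decreases. A
stage lasts between $7G$ and $10G$, up to $O(\sqrt G)$. So an entry of rank 3
precedes the next tail by at most $(10J/3+14)G$, which is less than $g_3-G$
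for large $J$. The second tail comes at least $14JG/3$ after the start, which
exceeds $y_1-y_d+G$ for large $J$. These two facts give the rest of (iv).
\end{proof}

\subsection{Putting windows together}

\begin{proof}[Proof of Theorem \ref{all}]
By (\ref{beta}), any dyadic rational is the value of $\beta$ for some window:
take $J$ large, and solve for $M$. Let $\cD$ be the concatenation of $m$
windows with $\beta=-2$, followed, if $\lambda>0$, by one with
$\beta=2\lambda-2$. If $\lambda=m=0$, use instead a single window with
$\beta=-5/2$. We impose no inequalities between heights in different windows.
Call the exponents $\beta_1,\ldots,\beta_h$, and let
\[ \Lambda_i=\int_1^{T+2}t^{\beta_i/2}\,dt,\qquad\mbox{so that}\qquad
\prod_i\Lambda_i\asymp T^{\lambda}(\log T)^m \]
for large $T$. We will show that
\begin{equation}\label{goal}
\bar Z_{\cD}(R)\asymp R^{\lambda+1}(\log R)^m.
\end{equation}
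This suffices. Indeed, by Lemma \ref{forced}, $t_n(\cD)$ is the sum of
$t_n(q)$ over the finitely many patterns $q$ that satisfy the inequalities of
$\cD$. By (\ref{zbar}), one of them has the required order.

Put $\nu=\binom d2$, and note that $d/2+\nu=d^2/2$ and $2\nu+\beta_i\geq 0$.

\smallskip
{\em The upper bound.} Fix $T$, restrict to $\kappa\leq K$, and again allow
implied constants to be powers of $K$. Suppose that the $i$th window ends at
time $x$ in state $y$, where $x=0$ and $y=0$ if $i=0$. Let $F_i$ be the
integral of the product of all later step weights. With $\tau=1+T-x$ and
$g=g(y)$, we prove by downward induction that
\begin{equation}\label{induct}
F_i\lesssim g^{\nu}\tau^{-d^2/2}\prod_{j>i}\Lambda_j.
\end{equation}
We use the bound $\rho_s(y)\leq(g/\max(g,\sigma))^{\nu}$. Applied to the last
step, it gives the case $i=h$.

For $i<h$, let the next window have exponent $\beta$, and start at time $x+s$
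in state $y'$. Write $g'=g(y')$ and $\tau'=\tau-s$. Since the final state is
$T\one$, we have $|y'-(x+s)\one|\lesssim\sqrt{\tau'}$, and so
$g'\lesssim\sqrt{\tau'}$. By Lemma \ref{upper}, the quantities $\tau$ and $g$
at the end of that window have orders $\tau'$ and $g'$. Hence
\[ F_i\lesssim\prod_{j>i+1}\Lambda_j\cdot
\iint w_s(y,y')\,(g')^{\nu+\beta}(\tau')^{-d^2/2}\,dy'\,ds. \]

First let $s\leq\tau/2$. Then $\tau'\asymp\tau$, and $y'$ ranges over a volume
$O(\sigma^d)$. Put $\psi=\max(g',\sigma)$. As $|g-g'|\lesssim\sigma$, we have
$\max(g,\sigma)\asymp\psi$, so
\[ w_s(y,y')(g')^{\nu+\beta}\lesssim
\sigma^{-d}g^{\nu}(g')^{2\nu+\beta}\psi^{-2\nu}
\leq\sigma^{-d}g^{\nu}\psi^{\beta}. \]
Now $\psi^{\beta}\leq(1+s)^{\beta/2}$ if $\beta\leq 0$, and
$\psi^{\beta}\lesssim(1+T)^{\beta/2}$ otherwise. So this range contributes
$O(g^{\nu}\tau^{-d^2/2}\Lambda_{i+1})$ to the double integral.

Next let $s>\tau/2$. Then
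$w_s(y,y')\lesssim\tau^{-d^2/2}g^{\nu}(g')^{\nu}$, and $y'$ ranges over a
volume $O((\tau')^{d/2})$. Using $g'\lesssim\sqrt{\tau'}$, we see that the
integral over $y'$ is $O(g^{\nu}\tau^{-d^2/2}(\tau')^{\beta/2})$. Integrating
over $s$ gives the same bound as before, and (\ref{induct}) is proved.

The case $i=0$ shows that the integral of $w$ over $T\leq 2R$ and
$\kappa\leq K$ is at most a fixed power of $K$ times
$R^{\lambda+1}(\log R)^m$. Take $N$ larger than that power in Proposition
\ref{cone}, and sum over $K=2,4,8,\ldots$. This gives the upper bound in
(\ref{goal}).

\smallskip
{\em The lower bound.} Start the windows at times $v_1,\ldots,v_h$, where
$v_1$ exceeds a large constant, $v_{i+1}\geq 4v_i$, and $v_h\leq T/4$. Let the
initial state of the $i$th window satisfy $y_d-v_i\in[0,\sqrt{v_i}]$ and
(\ref{gaps}) with $G=\sqrt{v_i}$. These states fill a volume of order
$v_i^{d/2}$. The window lasts $O(\sqrt{v_i})$, so the steps outside the
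windows satisfy the inequalities of the cone and have bounded $\kappa$.

With $v_0=1$, the step into the $i$th window has weight of order
$v_i^{-d/2}(v_{i-1}/v_i)^{\nu/2}$. The last step has weight of order
$T^{-d/2}(v_h/T)^{\nu/2}T^{-\nu/2}$. The product of these weights and volumes
has order $T^{-d^2/2}$, which cancels the factor $(1+T)^{d^2/2}$ in $w$. By
Lemma \ref{lower}, what remains is at least a constant times
\[ \int\prod_iv_i^{\beta_i/2}\,dv_1\cdots dv_h\asymp T^{\lambda}(\log T)^m. \]
Integrating over $T$ and applying Proposition \ref{cone} completes the proof
of (\ref{goal}).
\end{proof}

\section{Further Directions}

Theorem \ref{dyadic} computes $\lambda(q)$, but by a very large search, and we
have no general formula for the constant $C$. The patterns constructed for
Theorem \ref{all} are also long.

\begin{question}
How hard is it to compute $\lambda(q)$ when $r=4321$? What is the shortest
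pattern for which $2\lambda(q)$ is not an integer, or for which $m(q)>0$?
\end{question}

Our arguments use that a prefix of a permutation can be summarized by $d$
numbers. They do not apply to forbidden patterns such as 1324.

\begin{question}
Is there a single forbidden pattern $r$ for which the expected number of
occurrences of some pattern is $n^{\lambda+o(1)}$ with $\lambda$ not a dyadic
rational?
\end{question}

\end{document}
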